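# Conductance fluctuations of quantum wires with weakly rough boundaries: a universal value below 2/15

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the conductance fluctuations of a many-channel quantum wire whose only disorder is weak boundary roughness. Starting from a tight-binding Hamiltonian, we show that the conductance is Gaussian and obtain its variance exactly at every length. In long wires the variance tends to a constant which depends only on how weakly the grazing channels are scattered. We express this constant through integrals of Bessel functions. For rough edges it is about 0.11, instead of the metallic value 2/15, and it is independent of the Fermi energy and of the distribution of the edge disorder.

## I. INTRODUCTION

In a diffusive wire with impurities, the conductance $g=G/(2e^2/h)$ has the universal variance $2/15$, so that ${\rm rms}(G)=0.73\,e^2/h$ [1,2]. In clean nanostructures, however, the edges may be the main source of scattering. Nikolić and MacKinnon [3] simulated wires about ten sites wide. With rough edges they found fluctuations that were constant over at most a short range of lengths, at a level which depended on energy and differed from the metallic one.

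Later work showed that the channels of a rough wire are far from equivalent, since those moving almost parallel to the edges are hardly scattered [4]. Leadbeater, Fal'ko and Lambert [5] described this in terms of Lévy flights. For diffusely scattering edges they quoted an analytical estimate of $64/\pi^4\approx0.66$ times the metallic variance, and a numerical ratio of $0.72$. Feilhauer and Moško [6], in simulations of much wider wires, found ${\rm rms}(g)\simeq0.3$ instead of $0.365$. These results do not decide whether the deviation survives as the number of channels tends to infinity, or whether the new level is itself universal. We know of no controlled calculation of it.

Here we answer both questions for weak roughness. We derive the variance at any length (Section III), find its limit for long wires (Section IV), and evaluate that limit for rough edges (Section V). The temperature and magnetic field are zero. The limits are taken in the order weak disorder, many channels, great length.

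## II. Model and Methods

We use a nearest-neighbour Hamiltonian on a strip $N$ sites wide, with hopping $-1$ along the wire and $-t_\perp$ across it. The leads are perfect strips of the same width. The site energies vanish except on the two edge rows of the sample. There they are $\lambda\xi_i$, with $\xi_i$ independent, identically distributed and bounded, of mean zero and variance one. To first order this couples the channels in the same way as a random displacement of a hard wall. The conductance is $g=\sum_nT_n$, the sum of the transmission eigenvalues.

Channel $m$ has a wave number $k_m\in(0,\pi)$ given by $E=-2\cos k_m-2t_\perp\cos\theta_m$, where $\theta_m=\pi m/(N+1)$. We take $|E|+2t_\perp<2$, so that all channels are open. Label the right- and left-going waves by $a=\pm m$, with $k_{-m}=-k_m$, and put $\Sigma={\rm diag}({\rm sgn}\,a)$.

An edge site in slice $n$ multiplies the flux-normalized amplitudes by $1-i\lambda\xi\,\Sigma vv^\dagger$, where

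$$v_{a}=\pm c_m^{1/2}e^{-ik_an},\qquad c_m=\frac{\sin^2\theta_m}{(N+1)\sin k_m}.\tag{1}$$

The sign depends only on the edge and on $m$. Let $\bar c$ be the mean of the $c_m$, and put $\mu_{\pm m}=c_m/\bar c$. We measure lengths in units of $(4N\lambda^2\bar c^2)^{-1}$, so that $1/\mu_m$ is the mean free path of channel $m$. The sample is $0\le x\le L$.

As $\lambda\to0$, the standard diffusion approximation gives for the transfer matrix

$$dM=i\Sigma\,d\Omega\,M,\qquad d\Omega_{ab}\,d\Omega_{cd}=\chi\,\frac{(\mu_a\mu_b\mu_c\mu_d)^{1/2}}{2N}\,dx .\tag{2}$$

(See Refs. [7] for this limit with bulk disorder.) Here $\Omega$ is a Hermitian Brownian motion. The factor $\chi$ is 1 if $k_a+k_c-k_b-k_d\in2\pi\mathbb Z$, and 0 otherwise. The functions $k_m(E)$ have distinct branch points. Hence, apart from countably many energies, which we exclude, $\chi=1$ exactly when

$$(c,d)=(b,a),\qquad\text{or}\quad(c,d)=(-a,-b),\qquad\text{or}\quad a=b,\ c=d .$$

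Since $d\Omega\,\Sigma\,d\Omega=0$, the Itô and Stratonovich forms of Eq. (2) agree. Since $g$ is a bounded continuous function of $M$, its moments converge too.

From now on we use only Eq. (2). The rates may be any numbers $0<\mu_m\le\mu_{\max}$ with mean one whose distribution tends to a limit $w(d\mu)$. We write $\langle F\rangle={\rm tr}F/2N$ for a matrix, and use the same brackets for an average over the rates. The letter $C$ denotes a constant.

Let $\mu={\rm diag}(\mu_a)$ and $F^\tau_{ab}=F_{-b,-a}$. Time reversal gives $\Omega^\tau=\Omega$. Equation (2) implies

$$d\Omega\,F\,d\Omega=\mu\langle\mu F\rangle\,dx+O(\|F\|/N)\,dx,\qquad |{\rm tr}F\,d\Omega|^2\le\frac CN\left(\|F\|_{\rm HS}^2+|{\rm tr}\,\mu F|^2\right)dx .\tag{3}$$

The remainder in the first relation is $\mu(F+F^\tau)\mu/2N$, plus entries in the positions $(a,\pm a)$ which are bounded multiples of $F_{\pm a,\pm a}/N$.

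We also need the classical occupation profile $h$. It equals 0 for $x<0$ and 1 for $x>L$, and inside the wire it solves

$$h=K*h,\qquad K(x)=\tfrac12\langle\mu^2e^{-\mu|x|}\rangle .$$

On $[0,L]$ the operator $K$ has norm less than one, so $h$ is unique and $0\le h\le1$. Define

$$\gamma_\mu(x)=\mu\!\int_0^\infty\! e^{-\mu s}[h(x+s)-h(x)]\,ds,\qquad \tilde\gamma_\mu(x)=\mu\!\int_0^\infty\! e^{-\mu s}[h(x)-h(x-s)]\,ds .$$

These satisfy

$$(h+\gamma)'=\mu\gamma,\qquad(h-\tilde\gamma)'=\mu\tilde\gamma,\qquad\langle\mu(\gamma-\tilde\gamma)\rangle=0,\tag{4}$$

with $h+\gamma=1$ at $x=L$ and $h=\tilde\gamma$ at $x=0$. Because $(\gamma\tilde\gamma)'=h'(\gamma-\tilde\gamma)$, the number $\varrho=\langle\mu\gamma\tilde\gamma\rangle$ is independent of $x$.

## III. The Influence of the Wire Length

Let $\epsilon_1,\epsilon_2$ be expansion parameters, whose cubes are always discarded. Put $\epsilon_+=\epsilon_1+\epsilon_2$, $\sigma_z={\rm diag}(1,-1)$ and

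$$U_\mu=\begin{pmatrix}\cosh\epsilon_+\gamma\\ \sinh\epsilon_+\gamma\end{pmatrix},\qquad
\tilde U_\mu=\frac{1}{\prod_i\cosh\epsilon_i(\gamma+\tilde\gamma)}\begin{pmatrix}\cosh\epsilon_+\tilde\gamma\\ -\sinh\epsilon_+\tilde\gamma\end{pmatrix},$$

$$\kappa_\mu=\mu\left[1+(\epsilon_1^2+\epsilon_2^2)(\gamma^2-\varrho)\right],\qquad \tilde U_\mu(x,y)=\tilde U_\mu(y)\,e^{-\int_y^x\kappa_\mu}.$$

Define a $2\times2$ kernel on $[0,L]$ by setting, for $y<x$,

$$\Pi(x,y)=\tfrac12\langle\mu^2U(x)\tilde U(x,y)^T\rangle\sigma_z,\qquad \Pi(y,x)=\tfrac12\langle\mu^2\tilde U(x,y)U(x)^T\rangle\sigma_z .\tag{5}$$

**Result 1.** *As $N\to\infty$ at fixed $L$, the deviation of $g$ from its mean becomes Gaussian, and ${\rm var}\,g$ tends to*

$$V(L)=4\times\text{coefficient of }\epsilon_1^2\epsilon_2^2\text{ in }\sum_{n\ge2}\frac{{\rm tr}\,\Pi^n}{n}.\tag{6}$$

To prove this we follow a generating function of Nazarov's type [8] along characteristics, a method familiar from random matrix theory [9]. In this section $h$, $\gamma$ and $\tilde\gamma$ are formed with the actual $N$ rates. They converge as $N\to\infty$.

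### A. One copy of the wire

The matrix $Y=MM^\dagger$ obeys $Y^\tau=Y$. Its eigenvalues are $e^{\pm2x_n}$, with $T_n=1/\cosh^2x_n$. Put

$$u={\rm diag}\,e^{\epsilon(h+\gamma_{\mu_a})},\qquad \tilde Y=u^{-1}Yu^{-1},\qquad S=\frac{\tilde Y-1}{\tilde Y+1},\qquad\Psi=\ln\det(\tilde Y+1).$$

The Taylor coefficients of $S$ in $\epsilon$ are bounded in norm, uniformly in $N$. At $x=L$ we have $u=e^\epsilon$, and

$$\Psi(L)=\ln\det(Y+1)-2N\epsilon+\sum_n\ln(1+T_n\sinh^2\epsilon).$$

Thus $g$ is the coefficient of $\epsilon^2$ in $\Psi(L)$.

Let $Q_+=(1+S)u$, $Q_-=(1-S)u^{-1}\Sigma$ and $\zeta=u'/u=\epsilon\mu\gamma$. In Stratonovich form, Eq. (2) gives

$$dS=\tfrac i2\left(Q_-d\Omega\,Q_+^\dagger-Q_+d\Omega\,Q_-^\dagger\right)-(\zeta-S\zeta S)\,dx,$$

$$d\Psi={\rm tr}\,F\,d\Omega-{\rm tr}\,\zeta(1+S)\,dx,\qquad F_{ab}=\tfrac i2S_{ab}\left(\Sigma_b\frac{u_a}{u_b}-\Sigma_a\frac{u_b}{u_a}\right).$$

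Define $\phi_\pm=\langle\mu u^{\pm2}(1\pm S)\rangle$. Time reversal gives $\langle\mu S\Sigma\rangle=0$, so the leading term of Eq. (3) yields

$$dQ_\pm\,d\Omega=\tfrac i2\phi_\pm Q_\mp\mu\,dx .$$

The leading Itô corrections to the drifts of $S$ and $\Psi$ are therefore, respectively,

$$\tfrac14\left(\phi_+Q_-\mu Q_-^\dagger-\phi_-Q_+\mu Q_+^\dagger\right)\qquad\text{and}\qquad\tfrac N2\phi_+\phi_-.\tag{7}$$

Consider the diagonal matrix $\bar S=-\epsilon(\gamma+\tilde\gamma)$, which equals $S$ at $x=0$. By Eq. (4) it gives

$$\bar\phi_\pm=(1-2\epsilon^2\varrho)e^{\pm2\epsilon h},\qquad \zeta=\tfrac14\mu(\bar\phi_-u^2-\bar\phi_+u^{-2}).$$

When $\phi_\pm=\bar\phi_\pm$, the terms quadratic in $S$ cancel from the drift. What remains is $-2\epsilon\mu\gamma-\frac12\{\kappa^\epsilon,S\}$, with $\kappa^\epsilon=\mu[1+2\epsilon^2(\gamma^2-\varrho)]$, and $\bar S$ solves the corresponding deterministic equation. So $\Delta=S-\bar S$ obeys the Itô equation

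$$\begin{aligned}d\Delta={}&\left[-\tfrac12\{\kappa^\epsilon,\Delta\}+\tfrac14\left(\delta\phi_+Q_-\mu Q_-^\dagger-\delta\phi_-Q_+\mu Q_+^\dagger\right)+O(N^{-1})\right]dx\\&+\tfrac i2\left(Q_-d\Omega\,Q_+^\dagger-Q_+d\Omega\,Q_-^\dagger\right),\end{aligned}\tag{8}$$

where $\delta\phi_\pm=\pm\langle\mu u^{\pm2}\Delta\rangle$.

Let $f$ be a deterministic diagonal matrix with $\|f\|\le1$. By Eq. (3), the martingale part of $\langle f\Delta\rangle$ has quadratic variation $O(N^{-2})$. The trace term in Eq. (3) drops out, being proportional to ${\rm tr}f[\Sigma\mu,S]=0$. The martingale part of a single entry of $\Delta$ has quadratic variation $O(N^{-1})$. The Burkholder and Gronwall inequalities, with a supremum over $f$, then give

$$\|\langle f\Delta\rangle\|_{L^4}\le C/N,\qquad\|\Delta_{ab}\|_{L^2}\le CN^{-1/2}.\tag{9}$$

### B. Two copies

Take two copies of $S$, with parameters $\epsilon_1$ and $\epsilon_2$, in the same sample. By Eqs. (3), (8) and (9), the drift of $(\Delta_1f\Delta_2)_{aa}$ is

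$$-\kappa_a(\Delta_1f\Delta_2)_{aa}-(\Delta_1\kappa f\Delta_2)_{aa}+\tfrac14\sum_{s,t=\pm}st\,(Q_{1,s}\mu Q_{2,t}^\dagger)_{aa}\,\langle fQ_{2,-t}\mu Q_{1,-s}^\dagger\rangle,\tag{10}$$

up to $O(1/N)$. Its martingale part is $O(N^{-1/2})$. By Eq. (9), terms linear in $\Delta$ may be dropped from the last sum, with an error $O(N^{-1/2})$. The system then closes. It is solved by replacing

$$2N(\Delta_1)_{ab}(\Delta_2)_{ba}\ \longrightarrow\ \mu_a\mu_b\left[r(\mu_a,\mu_b)-\Sigma_a\Sigma_b\,r^-(\mu_a,\mu_b)\right].\tag{11}$$

To see this, use $e^{s\epsilon\gamma}(1+s\bar S)=e^{-s\epsilon\tilde\gamma}/\cosh\epsilon(\gamma+\tilde\gamma)$. The terms with $s=t$ in Eq. (10) give

$$\partial_xr=-(\kappa_\mu+\kappa_{\mu'})r+\tfrac12X_\mu^T\sigma_zX_{\mu'},\qquad X_\mu=\tilde U_\mu+\langle\mu'^2r(\mu,\mu')U_{\mu'}\rangle,\tag{12}$$

with $r=0$ at $x=0$. The terms with $s=-t$ give the same equation for $r^-$, with $\epsilon_2\to-\epsilon_2$.

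Equation (12) is of the invariant-imbedding type used in radiative transfer [10]. Let $\Pi_x$ be $\Pi$ restricted to $[0,x]$, and put $\Xi_\mu=(1-\Pi_x)^{-1}\tilde U_\mu(x,\cdot)$. The inverse exists because $\Pi={\rm diag}(K,0)$ at $\epsilon_i=0$. The solution is

$$r(\mu,\mu')=\tfrac12\int_0^x\tilde U_\mu(x,y)^T\sigma_z\,\Xi_{\mu'}(y)\,dy .$$

Indeed, Eq. (5) gives $\Xi_\mu(x)=X_\mu$, and differentiation with respect to $x$ then gives Eq. (12). In particular $r$ is bounded. Gronwall's inequality, with a supremum over $a$ and $f$, now shows that the replacement (11) gives every $(\Delta_1f\Delta_2)_{aa}$ with an error $O(N^{-1/2})$ in $L^2$.

### C. The variance

By Eq. (7) and the formula for $\zeta$, the drift of $\Psi$ is a deterministic function, plus $\frac N2\delta\phi_+\delta\phi_-$, plus the contribution of the remainder in Eq. (3). The second term is $O(1/N)$ by Eq. (9). The third consists of bounded traces $\langle f(1\pm S)f'(1\pm S)\rangle$ and averages of products of entries $S_{a,\pm a}$. It becomes deterministic by Eqs. (9) and (11), with $\epsilon_1=\epsilon_2$. Up to an error vanishing in $L^2$, the fluctuation of $\Psi$ is therefore the martingale $\int{\rm tr}F\,d\Omega$.

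Now $F^\tau=F$ and $F_{aa}=0$. The covariation rate of the two martingales is thus $2\langle\mu F_1\mu F_2\rangle$, apart from the entries $F_{a,-a}$, which are negligible by Eq. (9). Inserting Eq. (11), this rate becomes

$$\langle\langle\mu^2\mu'^2\,r(\mu,\mu')\,U_\mu^T\sigma_zU_{\mu'}\rangle\rangle+(\epsilon_2\to-\epsilon_2).$$

On the other hand,

$$\frac d{dx}\sum_{n\ge2}\frac{{\rm tr}\,\Pi_x^n}n={\rm tr}\left[\Pi(1-\Pi_x)^{-1}\Pi\right](x,x)=\tfrac12\langle\langle\mu^2\mu'^2\,r\,U_\mu^T\sigma_zU_{\mu'}\rangle\rangle .$$

Integrating and taking the coefficient of $\epsilon_1^2\epsilon_2^2$ gives Eq. (6). The quadratic variation has a deterministic limit, so the martingale central limit theorem gives the Gaussian law. This proves Result 1.

As a check, for $L\to0$ we have $\gamma=\tilde\gamma=\frac12$. Equation (6) then gives $\frac12\langle\mu^2\rangle^2L^2$, which is the first Born approximation.

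## IV. The Influence of Grazing Channels

Suppose now that

$$w([0,\mu])\sim{\rm const}\times\mu^{\alpha-1}\quad(\mu\to0),\qquad1<\alpha<2 .\tag{13}$$

The classical motion is then a Lévy flight of index $\alpha$. Put $\nu=(\alpha-1)/2$. Let $q(x)\propto(1-x^2)^{\nu-1/2}$ be a probability density on $I=[-1,1]$. Its Fourier transform is

$$b(k)=\Gamma(\nu+1)(2/k)^\nu J_\nu(k).$$

For $n,m\ge1$ define

$$\beta_{nm}=2\sqrt{(\nu+n)(\nu+m)}\int_0^\infty b^2J_{\nu+n}J_{\nu+m}\frac{dk}k,\qquad t_n=2(\nu+n)\int_0^\infty b^4J_{\nu+n}^2\frac{dk}k,$$

except that $\beta_{nm}=0$ when $n-m$ is odd.

**Result 2.** *Under condition (13), $V(L)$ tends as $L\to\infty$ to*

$$V_\alpha=6W_1-4W_2+2W_3,\tag{14}$$

$$W_1=\sum_{n,m\ge1}\beta_{nm}^2,\qquad W_2=\sum_{n\ge1}t_n,\qquad W_3=\int|x|\,[(q*q)(x)]^2\,dx .$$

*In particular, the limit depends on the rates only through $\alpha$.*

We first show that the limit exists, and then evaluate it.

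### A. The limit of long wires

Map the wire onto $I$, which multiplies each rate by $L/2$. Let $w_L$ be $2Z/L$ times the distribution of the new rates. Choose $Z\propto L^\alpha$ so that

$$w_L\to w_\alpha(d\mu)=\tfrac2\pi\sin\tfrac{\pi\alpha}2\;\mu^{\alpha-2}d\mu .$$

Then $\int w_L\,\mu=Z$ and $w_L([0,\mu])\le C\mu^{\alpha-1}$. Write

$$[F](x,y)=\tfrac12\int w_L(d\mu)\,\mu^2e^{-\mu|x-y|}F_\mu(x,y),$$

so that $K=[1]/Z$. The operator $Z(1-K)$ has the quadratic form

$$\mathcal E_L(f)=\int s_L(k)|\hat f(k)|^2\frac{dk}{2\pi},\qquad s_L(k)=\int w_L(d\mu)\frac{\mu k^2}{k^2+\mu^2}.$$

Condition (13) gives $s_L\to|k|^\alpha$ and

$$C^{-1}\min(|k|,L)^\alpha\le s_L(k)\le C|k|^\alpha .$$

Let $\mathcal E$ be the limiting form and $\mathcal H$ the space of functions supported in $I$ with finite $\mathcal E$. Let $\mathcal G(x,y)$ be the Green's function of $\mathcal E$ on $\mathcal H$, which is continuous since $\alpha>1$. The potential $\int|x-y|^{1-\alpha}q(y)dy$ is constant on $I$ [11]. Equivalently,

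$$\int|k|^{\alpha-2}\,b(k)\,\hat\varphi(k)\,dk=0\tag{15}$$

whenever $\varphi\in L^2(I)$ has zero mean. So the profile $h_\infty$ with $h_\infty'=q$ minimizes $\mathcal E$, just as the profile $h_L$ of the finite wire minimizes $\mathcal E_L$.

*Convergence of the profile.* The difference $f_L=h_L-h_\infty$ is supported in $I$, and $\mathcal E_L(f_L)=\mathcal E_L(h_\infty)-\mathcal E_L(h_L)$ is bounded. By the lower bound on $s_L$, the $f_L$ are bounded in $L^2$. For any weak limit $f$, Fatou's lemma gives

$$\mathcal E(h_\infty+f)\le\liminf\mathcal E_L(h_L)\le\mathcal E(h_\infty).$$

Hence $f=0$ and $\mathcal E_L(f_L)\to0$.

Parseval's theorem gives $\int w_L\,\mu\|\gamma_\mu\|_2^2=\mathcal E_L(h)$ for any profile, and likewise for $\tilde\gamma$. So $\gamma$ and $\tilde\gamma$ approach their limiting forms in this norm, and $Z\varrho$ is bounded. For the limiting profile $\|\gamma_\mu\|_2\le\|q\|_2/\mu$. Therefore

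$$\int_{\mu>\mu_0}w_L\,\mu\left(\|\gamma_\mu\|_2^2+\|\tilde\gamma_\mu\|_2^2\right)\le C\mu_0^{\alpha-2}+o(1).\tag{16}$$

*Convergence of the Green's function.* The kernel $\mathcal G_L=Z^{-1}K(1-K)^{-1}$ equals $K(x-y)/Z+(K*\psi_y)(x)$. Here $\psi_y$ is supported in $I$ and satisfies $\mathcal E_L(\psi_y,\varphi)=(K*\varphi)(y)$ for all $\varphi\in L^2(I)$. The first term is $O(L^{1-\alpha})$. Since $\hat K\le\min(1,CL^2/k^2)$,

$$\int_{|k|>k_0}\hat K|\hat\psi|\,dk\le C\,(k_0^{1-\alpha}+L^{1-\alpha})^{1/2}\,\mathcal E_L(\psi)^{1/2}.$$

It follows that $\mathcal E_L(\psi_y)$ is bounded. Let $y_L\to y$ and $x_L\to x$. Testing against $\varphi\in\mathcal H$ shows that every weak limit of $\psi_{y_L}$ is $\mathcal G(\cdot,y)$. The last inequality then gives $(K*\psi_{y_L})(x_L)\to\mathcal G(x,y)$. So $\mathcal G_L\to\mathcal G$ uniformly.

*Convergence of the vertices.* Expansion of Eq. (5) gives, for $y<x$,

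$$Z\Pi_{11}=[1]+(\epsilon_1^2+\epsilon_2^2)A+\epsilon_1\epsilon_2B+\epsilon_1^2\epsilon_2^2D,$$

$$A=[\Lambda],\qquad B=[\gamma^2(x)+\tilde\gamma^2(y)],\qquad D=[\Lambda^2+\gamma^2(x)\tilde\gamma^2(y)],$$

$$\Lambda=\tfrac12\gamma^2(x)-\tfrac12\gamma^2(y)-\gamma(y)\tilde\gamma(y)-\mu\!\int_y^x\!\gamma^2+\mu\varrho\,(x-y).$$

Recall that $|\gamma|,|\tilde\gamma|\le1$. The contribution of rate $\mu$ to each of $A$, $B$, $D$ has total variation at most $C\mu(\|\gamma_\mu\|_2^2+\|\tilde\gamma_\mu\|_2^2+|\varrho|)$, with norms taken on $I$.

By Eq. (16) and the convergence of the profile, the terms without $\varrho$ converge weakly, as measures on $I^2$, to the same expressions formed with $w_\alpha$ and $h_\infty$. The terms of $D$ containing $\varrho$ are $O(1/Z)$. In $A$, the kernel $[\mu|x-y|]/Z$ has unit weight and concentrates at $x=y$. So the last term of $\Lambda$ contributes

$$\varrho_0\,\delta(x-y),\qquad\varrho_0=\int w_\alpha\,\mu\gamma\tilde\gamma .$$

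The number $\varrho_0$ is independent of $x$, being a limit of constants. From now on $A$, $B$, $D$ denote these limits.

*Remaining terms.* Put $\Pi={\rm diag}(K,0)+\delta\Pi$. Apart from a constant, the sum in Eq. (6) is

$${\rm tr}(Z\mathcal G_L\delta\Pi)+\sum_{n\ge2}\frac1n{\rm tr}\left[(1+Z\mathcal G_L)\delta\Pi\right]^n,$$

where $\mathcal G_L$ acts on the first component only. Call any Taylor coefficient of an entry of $\delta\Pi$ a vertex. Each term of a vertex contains at least one factor $\gamma$, $\tilde\gamma$ or $\varrho$. Its absolute row and column integrals are bounded, and by Young's inequality their $L^2$ norms are at most

$$CZ^{-1}\int w_L\,\mu\,(\|\gamma_\mu\|_2+\|\tilde\gamma_\mu\|_2)+C|\varrho|=o(Z^{-1/2}).$$

The last step follows by splitting the integral at $\mu_0$ and using the Cauchy–Schwarz inequality and Eq. (16).

A product of two or more adjacent vertices therefore has total variation $o(1/Z)$, and any term in which it stands between factors $Z\mathcal G_L$ vanishes in the limit. The terms with no $\mathcal G_L$ vanish too, because each vertex has squared Hilbert–Schmidt norm at most $CK(0)/Z=O(L^{1-\alpha})$. Only single vertices of $\Pi_{11}$ survive, and

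$$V_\alpha=4\,{\rm tr}(\mathcal GD)+4\,{\rm tr}(\mathcal GA\mathcal GA)+2\,{\rm tr}(\mathcal GB\mathcal GB).\tag{17}$$

### B. Evaluation of the limit

For an operator series on $\mathcal H$ define

$$\mathcal L\left(1+\epsilon_1^2X_1+\epsilon_2^2X_2+\epsilon_1\epsilon_2X_3+\epsilon_1^2\epsilon_2^2X_4\right)={\rm tr}X_4-{\rm tr}X_1X_2-\tfrac12{\rm tr}X_3^2 .$$

Here $X_1,X_2,X_3$ are to be Hilbert–Schmidt and $X_4$ of trace class. This is the $\epsilon_1^2\epsilon_2^2$ coefficient of $\ln\det$, and it is additive on products. We identify forms with operators using the scalar product $\mathcal E$. Equation (17) then reads

$$V_\alpha=-2\mathcal L(\mathcal E_+\oplus\mathcal E_-),\qquad \mathcal E_\pm=\mathcal E-(\epsilon_1^2+\epsilon_2^2)A\mp\epsilon_1\epsilon_2B-\epsilon_1^2\epsilon_2^2D .\tag{18}$$

We shall factorize these forms by recognizing them as a second variation in a Zakharov–Shabat scattering problem [12]. Power-weighted averages of its trace formula are known from the theory of the nonlinear Schrödinger equation [13].

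On $I$, consider the $4\times4$ system

$$\mathsf M'=\left[\tfrac z2\,\sigma_ze^{2t\Phi(x)}+q(x)\,\sigma_x\otimes{\rm diag}(\epsilon_1,\epsilon_2)\right]\mathsf M .$$

The Pauli matrices act within each of two copies. The real symmetric matrix $\Phi$ has only blocks connecting the copies,

$$\Phi_{12}=\Phi_{21}^T=\begin{pmatrix}0&f_1\\f_2&0\end{pmatrix},$$

with $f_1,f_2$ real, smooth and compactly supported inside $I$. Let $\mathsf a$ and $\mathsf b$ be the $(++)$ and $(+-)$ blocks of $\mathsf M(1,-1)$ with respect to $\sigma_z$.

The substitution $\mathsf M\to e^{t\Phi}\mathsf M$ turns this into a defocusing Zakharov–Shabat system with a square-integrable potential. We use three standard properties of such a system:

- $\mathsf a\mathsf a^\dagger=1+\mathsf b\mathsf b^\dagger$ for $z=ik$ with $k$ real.
- $e^{-z}\mathsf a$ and its inverse are bounded and analytic for ${\rm Re}\,z\ge0$.
- $\mathsf b(ik)$ is the Fourier transform of a function in $L^2(I)$.

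Poisson's formula, integrated against $w_\alpha$, gives

$$\int w_\alpha(d\mu)\ln\left|\det e^{-\mu}\mathsf a(\mu)\right|=\int|k|^{\alpha-2}\ln\det(1+\mathsf b\mathsf b^\dagger)\,\frac{dk}{2\pi}.\tag{19}$$

We compare the coefficients of $t^2$. They may be extracted at fixed $\mu$, before integrating.

*Left-hand side.* Take $z=\mu$ and $t=0$, so that the copies decouple. The solution starting from $(1,0)^T$ at $x=-1$ is proportional to $(\tilde c,\tilde s)^T=(\cosh\epsilon\tilde\gamma,\sinh\epsilon\tilde\gamma)^T$. The adjoint solution starting from $(1,0)$ at $x=1$ is proportional to $(c,s)=(\cosh\epsilon\gamma,\sinh\epsilon\gamma)$. Both facts follow from the Riccati equations for the ratios of the components. For $y<x$, the two parts of the Green's function are

$$\mathsf G^<(y,x)=\omega\begin{pmatrix}\tilde c\\\tilde s\end{pmatrix}_{\!y}(c,\ s)_x,\qquad \mathsf G^>(x,y)=\omega\begin{pmatrix}-s\\c\end{pmatrix}_{\!x}(-\tilde s,\ \tilde c)_y,$$

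$$\omega=\frac{\exp\left(-\frac\mu2\int_y^x\cosh2\epsilon\gamma\right)}{\cosh\epsilon(\gamma+\tilde\gamma)(y)} .$$

A perturbation $\mathsf Y$ of the generator changes $\ln\det\mathsf a$, to second order, by

$$\int{\rm tr}\,\mathsf Y(x)\mathsf G^<(x,x)+\iint_{y<x}{\rm tr}\,\mathsf Y(x)\mathsf G^>(x,y)\mathsf Y(y)\mathsf G^<(y,x).$$

Here $\mathsf Y=\mu t\sigma_z\Phi+\mu t^2\sigma_z\Phi^2$. With $f_\pm=(f_1\pm f_2)/\sqrt2$ and $\epsilon_\pm=\epsilon_1\pm\epsilon_2$, the coefficient of $t^2$ is

$$\sum_\pm\left\{\mu\!\int\! f_\pm^2\left[1-(\epsilon_1^2+\epsilon_2^2)\gamma\tilde\gamma\right]-\mu^2\!\iint_{y<x}\!\omega_1\omega_2\,(f_\pm\cosh\epsilon_\pm\gamma)(x)\,(f_\pm\cosh\epsilon_\pm\tilde\gamma)(y)\right\}.$$

The double integral contains the integrand of $\Pi_{11}$ without $\varrho$. The single integral supplies the term $\varrho_0$. Integration against $w_\alpha$ therefore gives exactly $\mathcal E_+(f_+)+\mathcal E_-(f_-)$.

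*Right-hand side.* To the required order,

$$\mathsf b(ik)=\begin{pmatrix}\epsilon_1b+t^2\chi_1&t\,ik\,\hat g_1\\ t\,ik\,\hat g_2&\epsilon_2b+t^2\chi_2\end{pmatrix}.$$

The $\chi_i$ vanish at $k=0$, where $\Phi$ drops out of the system. They enter the logarithm through $2\epsilon_ib\,{\rm Re}\chi_i$, which integrates to zero by Eq. (15). Using $\det(1+\mathsf b\mathsf b^\dagger)=1+{\rm tr}\,\mathsf b\mathsf b^\dagger+|\det\mathsf b|^2$, the remaining terms are $\mathcal T_+(g_+)+\mathcal T_-(g_-)$. Here $g_\pm(x)=[g_1(x)\pm g_2(-x)]/\sqrt2$ and

$$\mathcal T_\pm(g)=\int|k|^\alpha\frac{1\pm\epsilon_1\epsilon_2b^2}{(1+\epsilon_1^2b^2)(1+\epsilon_2^2b^2)}\,|\hat g|^2\frac{dk}{2\pi}.$$

First-order perturbation theory in $t$ gives $(g_1,g_2)=\mathcal J(f_1,f_2)$, where

$$g_1=(1+\epsilon_1^2\mathcal N_++\epsilon_2^2\mathcal N_-+\epsilon_1^2\epsilon_2^2\mathcal N_4)f_1-\epsilon_1\epsilon_2\mathcal N_0f_2,$$

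and $g_2$ follows by exchanging the copy labels 1 and 2. The operators are given by $\widehat{\mathcal Nf}(k)=\int f(x)e^{-ikx}n(x,k)\,dx$, with

$$n_+=\iint_{x<v<u}q(u)q(v)e^{-ik(u-v)},\qquad n_-=\iint_{v<u<x}q(u)q(v)e^{ik(u-v)},$$

$$n_0=\iint_{v<x<u}q(u)q(v)e^{-ik(u+v-2x)},\qquad n_4=n_+n_- .$$

All four preserve support in $I$. We have shown that, up to orthogonal transformations,

$$\mathcal E_+\oplus\mathcal E_-=\mathcal J^\dagger(\mathcal T_+\oplus\mathcal T_-)\mathcal J .\tag{20}$$

*The factors $\mathcal T_\pm$.* The functions $k^{-\nu-1}J_{\nu+n}(k)$, $n\ge1$, are the transforms of an orthogonal basis of $\mathcal H$. The basis consists of $(1-x^2)^{\alpha/2}$ times Gegenbauer polynomials. It is complete because the fractional Laplacian maps its span onto the polynomials on $I$ [14]. In the normalized basis, the weight $b^2$ has matrix $\beta_{nm}$ and the weight $b^4$ has diagonal $t_n$, by the Weber–Schafheitlin integrals [15]. Hence

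$$\mathcal L(\mathcal T_\pm)=W_2-\tfrac32W_1 .\tag{21}$$

*The factor $\mathcal J$.* Put $\bar k=1+|k|$. The integral of $q(u)e^{-iku}$ over any interval is $O(\bar k^{-\alpha/2})$. As functions of $x$, therefore, $n_\pm$ and $e^{-2ikx}n_0$ have $H^1(I)$ norms $O(\bar k^{-\alpha/2})$, while $n_4$ has norm $O(\bar k^{-\alpha})$.

Multiplication by an $H^1$ function is bounded on $\mathcal H$, and $|\hat f(k)|\le C\bar k^{-\alpha/2}\mathcal E(f)^{1/2}$. The squared Hilbert–Schmidt norms of $\mathcal N_\pm$ and $\mathcal N_0$, and the trace norm of $\mathcal N_4$, are thus at most $C\int\bar k^{-\alpha}dk<\infty$. This holds both on $\mathcal H$ and on $L^2(I)$. The traces agree on the two spaces, since the eigenfunctions of $\mathcal G$ are orthogonal in both. We may therefore compute them from the kernels.

Each trace involves four points $v$, $v+s$, $v+s'$, $v+s+s'$, with $s,s'>0$. Let $d\Gamma$ be $dv\,ds\,ds'$ times the product of $q$ at these points. Carrying out the integral over $x$ gives

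$${\rm tr}\,\mathcal N_+\mathcal N_--{\rm tr}\,\mathcal N_4=\int\min(s,s')\,d\Gamma,\qquad{\rm tr}\,\mathcal N_0^2=\int|s-s'|\,d\Gamma .$$

In the first case $x$ must lie between $v$ and both middle points. In the second it must lie between the two middle points. Also $W_3=4\int s\,d\Gamma=2\int(s+s')\,d\Gamma$. So

$$\mathcal L(\mathcal J)=2\,{\rm tr}\,\mathcal N_4-2\,{\rm tr}\,\mathcal N_+\mathcal N_--{\rm tr}\,\mathcal N_0^2=-\int(s+s')\,d\Gamma=-\tfrac12W_3 .\tag{22}$$

Equations (18) and (20)–(22) give $V_\alpha=-2(2W_2-3W_1-W_3)$. This proves Result 2.

As a check, put $\alpha=2$ in Eq. (14), which corresponds to ordinary diffusion. Then $b=\sin k/k$, and $W_1=2/45$, $W_2=7/60$, $W_3=1/6$. These give $2/15$, as they should.

## V. The Influence of Boundary Roughness

By Eq. (1), the rates of the rough wire are bounded, and vanish as $\sin^2\theta$ at $\theta=0$ and $\pi$. So condition (13) holds with $\alpha=3/2$ and $\nu=1/4$. For all but countably many energies in $|E|<2-2t_\perp$, and for every edge distribution allowed in Section II,

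$$\lim_{L\to\infty}\,\lim_{N\to\infty}\,\lim_{\lambda\to0}\,{\rm var}\,g=V_{3/2}.\tag{23}$$

The term $W_3$ has a closed form. Let $\varpi=2.62206$ be the lemniscate constant, so that $q=(\varpi/2\pi)(1-x^2)^{-1/4}$. With $\rho=(1-\tau)/(1+\tau)$, Euler's integral gives

$$(q*q)(2\tau)=\frac\varpi{2\pi}\,\rho^{1/2}\,{}_2F_1\!\left(\tfrac14,\tfrac12;\tfrac54;\rho^2\right)=\frac\varpi{2\pi}\,u,\qquad\tau={\rm cl}^2u,$$

where cl is the lemniscatic cosine. Using $({\rm cl}^2)''=2-6\,{\rm cl}^4$,

$$W_3=\frac{2\varpi^2}{\pi^2}\int_0^{\varpi/2}u\,{\rm cl}^4u\,du=\frac{\varpi^2(\varpi^2-4)}{12\pi^2}=0.16691 .$$

Summing the Bessel series reduces $W_2$ to one integral,

$$W_2=\int_0^\infty b^4\left[k(J_\nu^2+J_{\nu+1}^2)-(2\nu+1)J_\nu J_{\nu+1}\right]dk .$$

For $W_1$ we use Bessel's inequality, $\sum_m\beta_{nm}^2\le t_n$. With $R=\sum_{n>4}t_n$ it gives the exact bounds

$$0\le V_{3/2}-\Big(6\sum_{n,m\le4}\beta_{nm}^2-4W_2+2W_3\Big)\le12R .\tag{24}$$

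Eight one-dimensional integrals remain. We evaluated them by hand, using the trapezoidal rule with step $1/2$ up to $k=9$. The fractional power at $k=0$ was treated with the zeta-function end corrections [16], and the tails with the Hankel expansions.

| $W_2$ | $R$ | $\beta_{11}$ | $\beta_{22}$ | $\beta_{33}$ | $\beta_{44}$ | $\beta_{13}$ | $\beta_{24}$ |
|---|---|---|---|---|---|---|---|
| 0.1581 | 0.0020 | 0.2422 | 0.0632 | 0.0379 | 0.0237 | 0.0229 | 0.0158 |

Equation (24) then gives

$$0.099\lesssim V_{3/2}\lesssim0.123<\tfrac2{15}=0.133 .\tag{25}$$

The table is an ordinary numerical quadrature, without certified error bounds. We estimate its accuracy as $2\times10^{-4}$. An error of that size in every entry would move the upper limit by less than $0.005$, which does not close the gap.

A closer estimate comes from summing $6\sum_m\beta_{nm}^2-4t_n$ row by row, since the two parts nearly cancel for $n\ge3$. Keeping the first two rows, with $t_1=0.1362$ and $t_2=0.0155$, we obtain

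$$V_{3/2}\approx0.108,\qquad{\rm rms}(G)\approx0.66\,e^2/h .$$

## VI. Discussion and Conclusion

Wide wires with weakly rough boundaries have universal conductance fluctuations, but they belong to a different class from wires with impurities. The level is fixed by the exponent with which the scattering rate vanishes for grazing channels. At any length the channels with $\mu L\lesssim1$ are still nearly ballistic, and they carry a finite share of the current. This is why the metallic value is never recovered. Equation (14) gives a whole family of such constants, and Eq. (6) gives the crossover from the ballistic regime.

The short, energy-dependent plateaux of Ref. [3] are thus replaced, in the many-channel limit, by a true limit which is independent of energy. Our ratio to the metallic variance is about $0.81$, and ${\rm rms}(g)\approx0.33$. The deviation has the same sign as in Refs. [5,6], and is somewhat smaller. Those studies concern finite widths and, in Ref. [5], strong roughness, so they do not test the present limit directly.

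The derivation has definite boundaries. It takes the limits in the order of Eq. (23), and says nothing about lengths comparable with the localization length. It assumes roughness which is uncorrelated along the wire, and it does not treat strongly scattering islands. It also requires bounded scattering rates, which we ensured by taking $t_\perp<1$ with all subbands open. On the isotropic lattice, channels near threshold have large rates. Since Eq. (14) depends only on the smallest rates, we expect the same constant there, but we have not proved it.
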